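\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{The torsion of Drinfeld modular Jacobians over\\ abelian and separable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
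\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $\p^r$ be a prime power ideal of $\F_q[T]$, and let $p$ be the characteristic. For every abelian extension $L$ of $\F_q(T)$, we determine the torsion subgroup of $J_0(\p^r)(L)$ modulo the classes of $L$-rational cuspidal divisors, with no prime excluded. The quotient is cyclic and depends only on the constant field of $L$. We also prove that every $p$-power torsion point defined over the separable closure is cuspidal. At an arbitrary level $\n$, the last statement holds for $J_1(\n)$ and $J(\n)$, and their torsion over the maximal abelian extension is cuspidal up to a group killed by $q-1$.
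\end{abstract}

\section{Introduction}
Mazur \cite{Mazur} proved Ogg's conjecture that, for a prime $N$, the rational torsion of the modular Jacobian $J_0(N)$ comes from the cusps. After work of many authors (see \cite{Yoo}), Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} extended this to all $N$, and to $J_1(N)$. The cusps are defined over cyclotomic fields, so one also asks for the torsion over abelian extensions of $\Q$. For partial answers, see \cite[Theorem 1.7]{NNWZZ}, \cite{Lupoian} and \cite{OY}.

We study this question over function fields. Let $A=\F_q[T]$ and $K=\F_q(T)$, of characteristic $p$. Let $K_\infty=\F_q((1/T))$, let $\mathbb{C}_\infty$ be a completed algebraic closure with $|T|=q$, and let $\Omega=\mathbb{C}_\infty-K_\infty$. We write $K^\ab\subset K^\sep\subset\mathbb{C}_\infty$ for the maximal abelian and separable extensions of $K$. A level $\n$ is a non-zero proper ideal of $A$, identified with its monic generator. The subgroups $\Gamma_0(\n)\supseteq\Gamma_1(\n)\supseteq\Gamma(\n)$ of $\GL_2(A)$ consist of the matrices congruent modulo $\n$ to
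$\left(\begin{smallmatrix}*&*\\0&*\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ and the identity. They define the Drinfeld modular curves $X_0(\n)$, $X_1(\n)$, $X(\n)$, with affine parts $Y_0(\n)$, $Y_1(\n)$, $Y(\n)$ and Jacobians $J_0(\n)$, $J_1(\n)$, $J(\n)$.

For a field $K\subseteq L\subseteq K^\sep$, put $\TT_L(\n):=J_0(\n)(L)_\tors$. Let $\CC_L(\n)$ be the group of classes of $L$-rational cuspidal divisors of degree $0$. Cuspidal classes have finite order by Gekeler \cite{GekFin}, so
$$\CC_L(\n)\subseteq\TT_L(\n).$$
The results we know of in the literature concern $L=K$; see the survey \cite{AHP}.
\begin{enumerate}
\item P\'al \cite{Pal} proved $\CC_K(\p)=\TT_K(\p)$ for every prime $\p$.
\item Papikian and Wei proved the equality for $\n=T^3$ and $T^2(T-1)$ in \cite{PW16}, and its $\ell$-primary part for square-free $\n$ and $\ell\nmid q(q-1)$ in \cite{PW17}.
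\end{enumerate}
The result closest to ours is the following.

\begin{thm}[Ho \cite{Ho}]\label{thm:Ho}
For $r\geq2$ and every prime $\ell\nmid q(q-1)$, one has $\CC_K(\p^r)_\ell=\TT_K(\p^r)_\ell$.
\end{thm}

We replace $K$ by an arbitrary abelian extension and allow all $\ell$. For $\ell=p$ we allow every separable extension. For a prime $\p\mid\n$, put
$$N_\n(\p):=\begin{cases}\frac{|\p|-1}{q^2-1},&\text{if every prime divisor of $\n$ has even degree,}\\[2pt] \frac{|\p|-1}{q-1},&\text{otherwise,}\end{cases}$$
and let $\boldsymbol\mu_m(L)$ be the group of $m$-th roots of unity in $L$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $K\subseteq L\subseteq K^\sep$. Assume that $\n=\p^r$ is a prime power, or else that $L/K$ is unramified at the primes dividing $\n$.
\begin{enumerate}
\item We have $\CC_L(\n)_p=\TT_L(\n)_p$.
\item If $L/K$ is abelian, then
$$\TT_L(\n)/\CC_L(\n)\cong\prod_{\p\mid\n}\boldsymbol\mu_{(q-1)N_\n(\p)}(L)/\F_q^\times .$$
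\end{enumerate}
\end{thm}

Thus $\CC_L(\p^r)=\TT_L(\p^r)$ for every abelian $L$ with constant field $\F_q$, for instance for every Carlitz cyclotomic field. For $L=K^\ab$ the quotient is cyclic of order $N_{\p^r}(\p)$. The case $L=K$ contains Theorem \ref{thm:Ho}. The hypothesis on $(\n,L)$ cannot be dropped; see Example \ref{ex}. On the covers of $X_0(\n)$, however, there is a statement at all levels.

\begin{thm}\label{thm:all}
Let $J$ be $J_1(\n)$ or $J(\n)$, and let $C\subseteq J(K^\ab)$ be the subgroup generated by the differences of cusps. Then
$$J(K^\sep)[p^\infty]=C_p\qquad\text{and}\qquad(q-1)\cdot J(K^\ab)_\tors\subseteq C.$$
If $J=J_1(\p^r)$, then $J(K^\ab)_\tors=C$.
\end{thm}

\begin{rem}
Pulling back to $X_1(\n)$ and pushing forward, we see that $\#(A/\n)^\times$ kills $\TT_{K^\ab}(\n)/\CC_{K^\ab}(\n)$ for every $\n$. We do not determine this quotient when $\n$ has several prime divisors. Nor do we determine $J(K^\ab)_\tors/C$ when $q>2$, except for $J=J_1(\p^r)$.
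\end{rem}

Here is an overview of the proof. A torsion point gives a modular function $f$ whose divisor on $\Omega$ is divisible by some $n$. We study the classes of such functions modulo $n$-th powers, at all levels at once. Each class has a measure on $K_\infty$, and the measures of its Galois conjugates determine it. Using the congruence relation, we show that a suitable product of difference operators $f(z)\mapsto f(z+y)/f(z)$ turns a class of prime order into that of a Siegel unit. For $\ell\neq p$ this is read off from Fourier coefficients. For $\ell=p$ there is no Fourier expansion. Instead, separability allows us to differentiate $f$ with respect to $T$, and the integrality of this derivative forces the measure to be a sum of point masses at torsion points of the Carlitz module. The action of $\SL_2(K_\p)$ then lets us embed the group of classes in a universal distribution, where the descent to a given level and field is explicit.

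\begin{rem}
Passing from torsion points to harmonic cochains and their Fourier coefficients is the method of \cite{Pal}, \cite{PW17} and \cite{Ho}. Functions with divisor divisible by $\ell$ and their translation quotients are used over $\Q$ in \cite{NNWZZ}, together with the theorem of Calegari, Dimitrov and Tang \cite{CDT}. Proposition \ref{prop:inj} is a relative of a theorem of Vatsal \cite{Vatsal}. Its proof borrows from \cite{CDT} the strategy of playing a dimension bound against growth with the level.
\end{rem}

Section \ref{sec:kummer} introduces the classes, Section \ref{sec:measures} their measures, and Section \ref{sec:hecke} the Hecke operators. Section \ref{sec:p} treats measures in characteristic $p$, and Section \ref{sec:siegel} constructs the embedding. Both theorems are proved in Section \ref{sec:proof}.

\section{Modular forms and Kummer classes}\label{sec:kummer}
Let $\rho$ be the Carlitz module and $\tilde\pi$ its period. Put $e(z)=\exp_\rho(\tilde\pi z)$, $t=t(z)=1/e(z)$ and $\lambda=e(1/T)$, so that $\lambda^{q-1}=-T$. Let $K_\cyc=K(e(K))$. Define $\kappa:\Gal(K^\sep/K)\to\hat A^\times$ by $\sigma e(b)=e(\kappa(\sigma)b)$ for $b\in K/A$. By Hayes \cite{Hayes}, $\kappa$ identifies $\Gal(K_\cyc/K)$ with $\hat A^\times$ and the inertia group at $\p$ with $\OO_\p^\times$. The constant field of $K_\cyc$ is $\F_q$, and the decomposition group of $\infty$ in $\Gal(K^\ab/K)$ is $\kappa^{-1}(\F_q^\times)$.

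By a \emph{form} we mean a non-zero meromorphic Drinfeld modular form of some weight for some $\Gamma(\n)$. Its \emph{coefficients} are those of its Laurent expansion in $t(z/\n)$, and Galois groups act on forms through them. A \emph{unit} is a form without zeros or poles on $\Omega$.

For an $A$-lattice $\Lambda\subset K^2$, let $\Delta_\Lambda(z)$ be the discriminant of the lattice $\{\tilde\pi(az+b):(a,b)\in\Lambda\}$. For $v\in K^2-\Lambda$, let $e_{\Lambda,v}(z)$ be the value of its exponential at $\tilde\pi(v_1z+v_2)$. These are units of weights $q^2-1$ and $-1$. We omit $\Lambda=A^2$ from the notation. We use the following standard facts \cite{Drinfeld,GekBook,GekCoef}.
\begin{itemize}
\item[(M1)] We have $e_v|\gamma=e_{v\gamma}$ for $\gamma\in\GL_2(A)$, and $\sigma e_v=e_{v\diag(1,\kappa(\sigma))}$. There is a unit $h=-t+\cdots$ with coefficients in $K$ such that $h^{q-1}=-\Delta$ and $h|\gamma=\det(\gamma)^{-1}h$.
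\item[(M2)] The forms of level $\n$ with coefficients in a field $L\supseteq K(\rho[\n])$ are the homogeneous rational expressions over $L$ in the $e_v$ with $\n v\in A^2$. Those of weight $0$ give the function field of $X(\n)_L$, and the cusps are $L$-rational. For any $L\supseteq K$, the function field of $X_0(\n)_L$ consists of the $\Gamma_0(\n)$-invariant functions with coefficients in $L$.
\item[(M3)] A form with coefficients in $K^\sep$ that is holomorphic on $\Omega$ has bounded denominators.
\item[(M4)] The curve $X(\n)$, with its divisor of cusps, has good reduction at the primes of $A$ not dividing $\n$.
\end{itemize}
Put $\Gamma^1(\n)=\Gamma_1(\n)\cap\SL_2(A)$. We also need two facts about groups.
\begin{itemize}
\item[(G1)] Unipotent elements generate $\SL_2(A)$. They topologically generate $\SL_2(\OO_\p)$ and each of its principal congruence subgroups, since nilpotent matrices span $\mathfrak{sl}_2$. As they have order $p$, the groups $\Gamma(\n)$ and $\Gamma^1(\n)$ have no non-trivial congruence characters with values in $\mathbb{C}_\infty^\times$.
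\item[(G2)] The groups $H_i(\SL_2(A/\n),\Z)$, $i=1,2$, are $p$-groups. This follows from the same well-known fact for $\SL_2$ of a finite field.
\end{itemize}

Fix a prime $\ell$. Put $F=K^\ab$ if $\ell\neq p$, and $F=K^\sep$ if $\ell=p$. Let $\mathcal M$ be the multiplicative group of forms with coefficients in $F$. The group $\mathcal M/F^\times$ is torsion-free.

\begin{defn}
The group of \emph{Kummer classes} $\WW\subset(\mathcal M/F^\times)\otimes\Q_\ell/\Z_\ell$ consists of the elements $f\otimes\frac1n$, with $n$ a power of $\ell$, such that the divisor of $f$ on some $Y(\n)_F$ is $n$ times an $F$-rational divisor. Let $W(\n)\subset\WW[\ell]$ consist of the classes $f\otimes\frac1\ell$ with $f$ a form for $\Gamma^1(\n)$.
\end{defn}

The groups $\GL_2(K)$ and $\Gal(F/K)$ act on $\WW$. Let $\Af$ be the ring of finite adeles. By strong approximation, the action of $\SL_2(K)$ extends to a smooth action of $\SL_2(\Af)$. By (M1) and (M2), a Galois element $\sigma$ normalizes this action as $\diag(1,\kappa(\sigma))$ does, and it commutes with the operators $B_a:f(z)\mapsto f(az)$. The group $W(\n)$ is finite by Kummer theory, and it is Galois-stable. Every element of $\WW[\ell]$ is carried into some $W(\n)$ by some $B_a$.

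Put $G_\p=\SL_2(K_\p)$ and $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. For a finite non-empty set $S$ of primes, put
$$\s=\prod_{\p\in S}\p,\qquad U=\prod_{\p\in S}\OO_\p^\times,\qquad\partial_y=\prod_{\p\in S}\bigl(n(y_\p)-1\bigr)\quad(y_\p\in K_\p).$$
An element $x$ of a smooth $\SL_2(\Af)$-module is \emph{degenerate} if there is an $S$ such that $\partial_yx=0$ for all $y$.

\begin{lem}\label{lem:deg}
If a smooth $\SL_2(\Af)$-module has a non-zero degenerate element, then it has a non-zero element fixed by some $G_\p$.
\end{lem}
\begin{proof}
Take a maximal $I\subsetneq S$ for which some $\prod_{\q\in I}(n(y_\q)-1)x$ is non-zero. This element is fixed by $n(K_\p)$ for $\p\in S-I$. An open subgroup of $G_\p$ containing $n(K_\p)$ is all of $G_\p$.
\end{proof}

\section{The measure of a Kummer class}\label{sec:measures}
A measure is a finitely additive function on compact open sets. By van der Put \cite{vdP}, $\OO(\Omega)^\times/\mathbb{C}_\infty^\times$ is the group of $\Z$-valued harmonic cochains on the Bruhat--Tits tree. Equivalently, it is the group of $\Z$-valued measures on $K_\infty$, with $z-b$ corresponding to the point mass $\delta_b$. We regard $A$-periodic measures as measures on $\T=K_\infty/A$. We write $a_*$ and $a^*$ for push-forward and pull-back under multiplication by $a\in A$.

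Let $x=f\otimes\frac1n\in\WW$. Suppose first that $f$ is $A$-periodic, with leading coefficient $1$. Then $f$ is a meromorphic function of $u=e(z)$ on the complement of the compact set $e(\T)$. Its divisor is $nD$, where $D$ is defined over a finite \emph{separable} extension $L_\infty$ of $K_\infty(\lambda)$. For a closed point $P$ of $D$, take its minimal polynomial $m_P$ and a nearest point $u_P\in e(\T)$. The product $g$ of the functions $m_P(u)/(u-u_P)^{\deg P}$, taken with multiplicities, converges and has divisor $D$. Let $\tilde\mu$ be the measure of $f/g^n\in\OO(\Omega)^\times$. Then
\begin{equation}\label{eq:product}
f=g^n\,t^{-\tilde\mu(\T)}\lim\prod_B\bigl(1-e(y_B)t\bigr)^{\tilde\mu(B)},\qquad g\in1+tL_\infty[[t]],
\end{equation}
where the limit is over partitions of $\T$ into balls $B\ni y_B$.

We put $\mu_x=\tilde\mu/n$, a well-defined measure with values in $\Q_\ell/\Z_\ell$. Its mass on $\T$ is $-\ord_t(f)/n$. Rescaling $z$ defines a measure $\mu_x$ on $K_\infty$ for every $x\in\WW$. It vanishes if and only if $f$ is the $n$-th power of a meromorphic function on $\Omega$. For $x\in\WW[\ell]$ we regard $\mu_x$ as $\F_\ell$-valued.

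\begin{prop}\label{prop:inj}
If $x\in\WW$ and $\mu_{\sigma x}=0$ for all $\sigma\in\Gal(F/K)$, then $x=0$. For $\ell=p$ it suffices that $\mu_x=0$.
\end{prop}

We first prove a Schwarz lemma. The vertices of the tree are the discs $|z-b|\le r$ with $b\in K_\infty$ and $r\in q^\Z$. Let $\|\cdot\|_{b,r}$ be the corresponding multiplicative Gauss norms.

\begin{lem}\label{lem:schwarz}
Put $k=2\deg\n+1$ and $\varepsilon=(q^2-\frac q{q-1})q^{-k}>0$. Let $\Phi=a_nt^n+a_{n+1}t^{n+1}+\cdots$ be holomorphic on $\Omega$, $A$-periodic, and invariant under $z\mapsto z/(\n z+1)$. If its norm is at most $M$ at all vertices within distance $k$ of $(0,1)$, then $|a_n|\le Mq^{-\varepsilon n}$.
\end{lem}
\begin{proof}
At the vertex $(0,q^i)$, $i\geq0$, we have $\log_q|t|=-q^{i+1}/(q-1)$, and the norm of $\Phi$ is $\max_m|a_mt^m|$. Hence $\|\Phi\|_{0,q}\le Mq^{-qn}$. The map $z\mapsto z/(\n z+1)$ sends $(0,q)$ to $(1/\n,q^{-k})$, so the same bound holds there. Consider
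$$\prod_{\deg b<k}\Phi\Bigl(\frac{z+b}{T^k}\Bigr)=\pm a_n^{q^k}t^n+\cdots.$$
Its norm at $(0,1)$ is $\prod_b\|\Phi\|_{b/T^k,q^{-k}}$, and $q$ of these vertices equal $(1/\n,q^{-k})$. Thus $|a_n|^{q^k}q^{-qn/(q-1)}\le M^{q^k}q^{-q^2n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
We may assume that $x=f\otimes\frac1\ell$. As $f$ is an $\ell$-th power on $\Omega$, so are its automorphy factors. Hence $\ell$ divides the weight, and after multiplying by a power of some $e_v^\ell$ we may assume that the weight is $0$.

If $\ell=p$, then $df/dz=0$, so $f$ is a $p$-th power in $\mathbb{C}_\infty(X(\n))$. The divisor $\frac1p\operatorname{div}(f)$ is $F$-rational and principal over $\mathbb{C}_\infty$. It is therefore principal over $F$, and $x=0$.

Let $\ell\ne p$. The elements of $\WW[\ell]$ satisfying the hypothesis form a group $Z$ stable under Galois, under $\SL_2(K)$ and under the $B_a$. Put $Z(\n)=Z\cap W(\n)$.

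\emph{Step 1: $\#Z(\n)=O(|\n|^4)$, with a constant depending only on $q$.}
Represent each $x\in Z(\n)$ by a $\Gamma^1(\n)$-invariant function $f_x$. After multiplying by a constant and by the $\ell$-th power of a polynomial in the $j$-invariant, we may assume that $f_x$ is holomorphic on $\Omega$ with integral coefficients. Write $f_x=g_x^\ell$ on $\Omega$. The function $g_x$ transforms under $\Gamma^1(\n)$ by a character $\chi_x$ killed by $\ell$, so it is invariant under unipotent elements. Distinct $x$ give distinct characters. Hence the $g_x$ are linearly independent over $\mathbb{C}_\infty(j)$.

The coefficients of $g_x$ are integral. Indeed, let $\OO_w$ be the completed valuation ring at a finite place of a field of definition, with uniformizer $\varpi$. The ideal $(f_x)$ is an $\ell$-th power in the coordinate ring of the affine curve. By (M3), this ring maps to the factorial ring $\OO_w[[t]][1/\varpi t]$. So $f_x=c\,t^mPG^\ell$ with $c\in\OO_w$, $P\in1+t\OO_w[[t]]$ and $G\in\OO_w[[t]]$, and $P$ has an $\ell$-th root in $\OO_w[[t]]$.

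By the definition of $Z$, every Galois conjugate of the series $g_x$ is again a function to which Lemma \ref{lem:schwarz} applies. Let $D$ be large, and consider the $N=D\cdot\#Z(\n)$ functions $g_xj^i$ with $0\le i<D$. The non-zero elements of their span have $N$ distinct orders $n_1<\dots<n_N$, with $n_1\geq-(q-1)D-O_\n(1)$. The determinant $\delta$ of the coefficients of $t^{n_1},\dots,t^{n_N}$ in these functions is non-zero and integral over $A$. After applying a Galois automorphism, we may assume that $|\delta|\geq1$.

A vertex within distance $k$ of $(0,1)$ is $\GL_2(A)$-equivalent to $(0,q^i)$ for some $i\le k$, and there $\log_q\|j\|=O(q^k)$. So our functions are bounded at these vertices by an $M$ with $\log_qM=O(Dq^k)+O_\n(1)$. Gaussian elimination over the valuation ring of $\mathbb{C}_\infty$ turns them into functions of orders $n_1,\dots,n_N$, preserving this bound and $|\delta|$. The lemma gives $\varepsilon\sum n_i\le N\log_qM$, so
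$$\varepsilon\Bigl(\frac{N-1}2-(q-1)D\Bigr)\le O(Dq^k)+O_\n(1).$$
Dividing by $D$ and letting $D\to\infty$ gives $\#Z(\n)=O(q^{2k})$.

\emph{Step 2: $\SL_2(K)$ acts trivially on $Z$.}
Let $x\in Z(\n)$, and suppose that translation by $\p^{-m}A$ does not fix $x$. For $n\geq m$, the translates of $x$ by $\p^{-n}A/A$ span a subspace of $Z(\n\p^{2n})$. Over $\overline\F_\ell$ it is a sum of characters of $\p^{-n}A/A$, which are indexed by $A/\p^n$. Some index not divisible by $\p^m$ occurs. The set of indices is stable under the open group $\{\kappa(\sigma):\sigma x=x\}$. Hence $\dim Z(\n\p^{2n})\gg|\p|^n$, whereas this dimension is $O(n)$ by Step 1. So $n(K)$ acts trivially on $Z$, and therefore so does $\SL_2(K)$.

\emph{Step 3.}
By Step 2, the restriction of $\chi_x$ to a small enough $\Gamma(\n')$ is invariant under conjugation by $\SL_2(A)$. By (G2) it extends to $\SL_2(A)$, and by (G1) it is trivial. So $g_x$ is a constant multiple of an element of $\mathcal M$, and $x=0$.
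\end{proof}

\section{Hecke operators and the Galois action}\label{sec:hecke}
For a prime $\q\nmid\n$, let $\langle\q\rangle\in\SL_2(A)$ be congruent to $\diag(\q^{-1},\q)$ modulo $\n$. The multiplicative Hecke operator
$$(T_\q f)(z)=(f|\langle\q\rangle)(\q z)\prod_{b\bmod\q}f\Bigl(\frac{z+b}\q\Bigr)$$
acts on $W(\n)$ and commutes with the Galois action.

\begin{lem}\label{lem:ES}
For almost all $\q$, every Frobenius element $\sigma_\q$ at $\q$ satisfies $T_\q=\sigma_\q+|\q|\sigma_\q^{-1}\langle\q\rangle$ on $W(\n)$.
\end{lem}
\begin{proof}
Choose representatives of the finitely many classes. Modulo almost all primes, the representatives of the non-zero classes remain geometrically non-$\ell$-th powers, by the Bertini--Noether theorem. So it suffices to check the relation modulo a prime above $\q$. We have $\rho_\q(X)\equiv X^{|\q|}$. Thus, for $f=\sum a_nt^n$, the product over $b$ is congruent to $\sum a_n^{|\q|}t^n\equiv\sigma_\q f$, and $f(\q z)\equiv\sum a_nt^{n|\q|}\equiv(\sigma_\q^{-1}f)^{|\q|}$.
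\end{proof}

\begin{lem}\label{lem:kappa}
The Galois action on $\WW$ factors through $\kappa$. If $\kappa(\tau)=\epsilon\in\F_q^\times$, then $\tau$ acts as $B_\epsilon^{-1}$.
\end{lem}
\begin{proof}
Suppose first that the action on $\WW[n]$ is abelian, as it is for $\ell\ne p$. We may then take $\tau$ to be a continuous automorphism of $\mathbb{C}_\infty/K_\infty$. We have $\tau\tilde\pi=\epsilon\tilde\pi$, so $(\tau f)(\epsilon\tau z)=\tau(f(z))$. Hence $\tau x$ and $B_\epsilon^{-1}x$ both have measure $\epsilon_*\mu_x$. Both operators commute with Galois, so they agree by Proposition \ref{prop:inj}.

It remains to see that the action is abelian for $\ell=p$. Let $n$ be a power of $p$. The proof of Lemma \ref{lem:ES} applies equally to the finite group of classes $f\otimes\frac1n$ with $f$ a form for $\Gamma^1(\n)$, since a reduction map that is injective on the $p$-torsion is injective. For almost all $\q$ we have $n\mid|\q|$, so $\sigma_\q=T_\q$ is central. Now apply the Chebotarev density theorem.
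\end{proof}

Letting $\diag(1,\kappa(\sigma))$ act as $\sigma$, we obtain a smooth action on $\WW$ of
$$\mathcal G=\{g\in\GL_2(\Af):\det g\in\hat A^\times\}.$$
It extends the action of $\GL_2(A)$. In particular, the scalars $\F_q^\times$ act trivially.

Given $\n$, let $S$ contain the primes dividing $\n$, those at which $W(\n)$ is ramified, and those excluded in Lemma \ref{lem:ES}. For $a,d\in U$, put $[a,d]=\diag(a^{-1},d)$. For $x\in W(\n)$, $\q\notin S$ and $\epsilon,\epsilon'\in\F_q^\times$, the two lemmas give
\begin{equation}\label{eq:hecke}
\q_*\mu_x+\q^*\mu_{[\q,\q]x}=\mu_{[1,\q]x}+|\q|\mu_{[\q,1]x},\qquad\mu_{[\epsilon,\epsilon']x}=(\epsilon\epsilon')_*\mu_x.
\end{equation}

\section{Measures in characteristic $p$}\label{sec:p}
In this section $\ell=p$, and $S$ is a finite non-empty set of primes. Let $y\mapsto y'$ be the unique extension of $d/dT$ to separable extensions of $K_\infty$. The \emph{moments} of an $\F_p$-valued measure $\mu$ on $\T$ are
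$$a_n=\int e(y)^n\,d\mu\quad(n\geq0),\qquad b_n=\int e(y)^{n-1}e(y)'\,d\mu\quad(n\geq1).$$
The $a_n$ determine $\mu$, since polynomials are dense in the continuous functions on $e(\T)$.

\begin{defn}
Let $\NN$ be the space of measures $\mu$ with the following two properties. The moments lie in a single field $K(\rho[\s^N])$ and have bounded denominators. For every $\sigma$, there is a measure $\sigma\mu$ with moments $\sigma a_n$, $\sigma b_n$.
\end{defn}

Through $\kappa$, the space $\NN$ is a smooth $U$-module. It is stable under $\s^*$, which corresponds to the substitution $t\mapsto t(\s z)\in A[[t]]$ in \eqref{eq:product}.

\begin{lem}\label{lem:inN}
Let $S$ be as in \eqref{eq:hecke}. Then $x\mapsto\mu_x$ maps $W(\n)$ equivariantly into $\NN$.
\end{lem}
\begin{proof}
Let $x=f\otimes\frac1p$. Since $L_\infty/K_\infty$ is separable, both $\partial_t$ and the coefficientwise derivation $'$ kill the factor $g^p$ in \eqref{eq:product}. So
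$$-t\,\partial_tf/f=\sum a_nt^n,\qquad-f'/f=\sum b_nt^n.$$
These series depend only on $x$, and do so Galois-equivariantly. It remains to bound their denominators. For the unit $e_{(0,1/\n)}$ this follows from (M3), so we may assume that $f$ has weight $0$. Let $Y$ be the affine curve of $\Gamma^1(\n)$ over a finite separable field of definition. Locally on $Y$, the function $f$ is a unit times a $p$-th power. So the \emph{absolute} differential $df/f$ lies in $\Omega^1_{\OO(Y)/\F_q}$. It is thus a finite sum $\sum f_i\,dg_i$ with $f_i,g_i\in\OO(Y)$, and (M3) applies.
\end{proof}

\begin{lem}\label{lem:cartier}
Let $\m$ be square-free and $L=K(\rho[\m])$. If the moments of $\mu\in\NN$ lie in $L$, then $a_n\in\OO_L$ and $\m b_n\in\OO_L$, where $\OO_L$ is the integral closure of $A$.
\end{lem}
\begin{proof}
The first claim follows from $a_{pn}=a_n^p$ and the bound on denominators. Put $\beta_n=b_n\,dT$. The Cartier operator sends $\beta_{pn}$ to $\beta_n$. It turns a pole of order $m$ into one of order at most $1+(m-1)/p$. As the orders at a finite place are bounded, all the $\beta_n$ have at most simple poles. For $p\nmid n$, the form $\beta_n=da_n/n$ has no residue, and $\res\beta_{pn}=(\res\beta_n)^p$ for all $n$. So every $\beta_n$ is regular at the finite places, which means that $b_n$ lies in the inverse different. The different divides $\m$, since $L/K$ is tame.
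\end{proof}

Let $\F=\overline\F_q$, and let $\chi:(A/\s)^\times\to\F^\times$ be a character of conductor $\m$. Write $\chi(a)=\prod_\zeta a(\zeta)^{c_\zeta}$, where $\zeta$ runs over the roots of $\m$ and $0\le c_\zeta\le q-1$. Put $c'_\zeta=q-1-c_\zeta$. For a monic $H\in A$, let
$$\gamma_H=\sum_{b\bmod\m H}\ \prod_\zeta b(\zeta)^{c'_\zeta}\,\delta_{b/\m H}=H^*\gamma_1 .$$
Modulo $p$, a measure $a^*\nu$ vanishes on any given ball once $\deg a$ is large, whatever $\nu$ is. So arbitrary infinite linear combinations of the $\gamma_H$ make sense. The following is the key step.

\begin{thm}\label{thm:tame}
Every element of the $\chi$-eigenspace of $\NN\otimes\F$ is uniquely of the form $\sum_{H\text{ monic}}r_H\gamma_H$ with $r_H\in\F$.
\end{thm}
\begin{proof}
We take integrals in $\F\otimes_{\F_q}K_\infty(\lambda)$. We use the function of Anderson and Thakur \cite{AT},
$$\omega(s)=\sum_{i\geq0}e(T^{-i-1})s^i=\lambda\prod_{i\geq0}\bigl(1-s/T^{q^i}\bigr)^{-1}.$$
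The product shows that $\omega(s)'=\omega(s)/(s-T)$. Put
$$g_\chi=\prod\omega(\zeta)^{c_\zeta},\qquad m(T)=\prod(T-\zeta)^{c_\zeta},\qquad\tilde m(T)=\prod(T-\zeta)^{c'_\zeta},$$
and let $L=K(\rho[\m])$.

\emph{Step 1: the $\chi$-eigenspace of $\F\otimes\OO_L$ is $\F[T]g_\chi$.}
We have $(1\otimes\rho_T)\omega(\zeta)=\zeta\omega(\zeta)$. So $\omega(\zeta)$ lies in $\F\otimes\rho[\m]$ and is an eigenvector for the character $a\mapsto a(\zeta)$; cf. \cite{AP}. The eigenspace is thus generated by $g_\chi/r$ for some $r\in\F[T]$. It is stable under the $q$-th power map of $\OO_L$, which sends $\omega(\zeta)$ to $(\zeta-T)\omega(\zeta)$. Hence $r(T^q)\mid m(T)r(T)$. If $\alpha$ is a root of $r$ of maximal multiplicity, this forces the multiplicity to be $1$, and $\beta=\alpha^{1/q}$ to be a root of $r$ with $c_\beta=q-1$. Iterating, we find that $\chi$ is trivial at a prime dividing $\m$. This is impossible, so $r$ is constant.

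\emph{Step 2: the leading form.}
Let $\mu\neq0$ lie in the eigenspace. Let $\res(y)$ be the coefficient of $T^{-1}$ in $y\in\T$. Every locally constant function on $\T$ is a polynomial in the functions $\res(T^iy)$. Let $d$ be the least integer for which the linear form
$$B:\F[s_1,\dots,s_d]\to\F,\qquad s_1^{i_1}\cdots s_d^{i_d}\mapsto\int\prod_j\res(T^{i_j}y)\,d\mu,$$
is non-zero. We call $B$ the leading form of $\mu$.

For a free module $M$, let $\mathsf T(M)$ be the quotient of $\Sym(M)$ by the $q$-th powers of the elements of $M$. Since $\res(\cdot)^q=\res(\cdot)$ and $d$ is minimal, $B$ factors through $\mathsf T^d(\F[s])$. Multiplication by $Y-s$ induces multiplication by $P(Y)=\prod_j(Y-s_j)$, so the ring of symmetric polynomials acts on $\mathsf T^d(\F[s])$. Let $R$ be its quotient by the annihilator of $B$.

We have $e(y)=\sum_ie(T^{-i-1})\res(T^iy)$. For $v_1,\dots,v_d\in A$ and $v=\prod v_j(s_j)$, it follows that
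\begin{align*}
\int\prod_je(v_jy)\,d\mu&=B\Bigl(v\prod_j\omega(s_j)\Bigr),\\
\int e(v_1y)'\prod_{j\geq2}e(v_jy)\,d\mu&=B\Bigl(\frac v{s_1-T}\prod_j\omega(s_j)\Bigr),
\end{align*}
where $B$ is applied to the coefficients of the expansions in $1/T$. Since $e(v_jy)=\rho_{v_j}(e(y))$, Lemma \ref{lem:cartier} and Step 1 show that the first integral lies in $\F[T]g_\chi$ and the second in $\m^{-1}\F[T]g_\chi$.

The first condition says that $d=\sum c_\zeta+(q-1)n$ for some $n\geq0$, and that the image of $\pm\prod_j\omega(s_j)/g_\chi$ in $R((1/T))$ is a monic polynomial $H\in R[T]$ of degree $n$. By the product formula for $\omega$,
\begin{equation}\label{eq:PH}
P(Y)H(Y)=m(Y)H(Y^q).
\end{equation}
Taking the coefficient of $T^{-1}$ in the second condition gives
\begin{equation}\label{eq:kill}
B\bigl(v\cdot(\m H)(s_1)\bigr)=0\quad\text{for all }v.
\end{equation}

\emph{Step 3: the coefficients of $H$ satisfy $r^q=r$.}
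Let $M=R[s]/(\m H)$, which is free of rank $N=\deg\m+n$, and let $R^\vee=\operatorname{Hom}_\F(R,\F)$. By \eqref{eq:kill}, the rule $\eta\mapsto(r\mapsto B(r\eta))$ defines an $R$-linear map $\mathsf T^d(M)\to R^\vee$, whose annihilator is zero.

We have $\mathsf T(M)\cong R[X_1,\dots,X_N]/(X_i^q)$. Multiplication gives a perfect pairing of $\mathsf T^d$ and $\mathsf T^{d'}$ into $\mathsf T^{N(q-1)}\cong R$, where $d'=\sum c'_\zeta$. An endomorphism $\alpha$ of $M$ acts on the top degree by $\det(\alpha)^{q-1}$. Our map is therefore the pairing with an element $\xi\in\mathsf T^{d'}(M)\otimes_RR^\vee$ whose annihilator is zero.

Take $\alpha=Y-s$ over $R[Y]$. Its determinant is the monic polynomial $(\m H)(Y)$, which we may invert. We have $\langle\alpha\eta,\xi\rangle=P(Y)\langle\eta,\xi\rangle$ and $\langle\alpha\eta,\alpha\xi\rangle=\det(\alpha)^{q-1}\langle\eta,\xi\rangle$. Hence
\begin{equation}\label{eq:dual}
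P(Y)\cdot\alpha\xi=(\m H)(Y)^{q-1}\,\xi .
\end{equation}
The remainder of $(\m H)^{q-1}$ modulo $P$ therefore kills $\xi$, and so it is zero. By \eqref{eq:PH}, $H(Y^q)$ divides $\tilde m(Y)H(Y)^q=\tilde m(Y)H^{(q)}(Y^q)$, where $H^{(q)}$ is obtained by raising the coefficients to the $q$-th power.

Write $\tilde m=\sum_{i<q}Y^im_i(Y^q)$. Then $H\mid m_iH^{(q)}$ for all $i$. The $m_i\in\F[Y]$ have no common root, because the roots of $\tilde m$ have multiplicity less than $q$. Thus $H\mid H^{(q)}$, and so $H=H^{(q)}$.

\emph{Step 4.}
Now $P=mH^{q-1}$, and the coefficients of $P$ generate $R$. So $R$ is a product of copies of $\F$, indexed by distinct monic polynomials $H\in A$ of degree $n$. Consider one factor. By \eqref{eq:dual}, $Y-s$ acts on $\xi$ by $\tilde m(Y)$. Factoring polynomials into linear ones, we see that every $a\in\F[s]$ acts on $\xi$ by $\prod a(\zeta)^{c'_\zeta}$.

Let $M_\zeta$ be the local factor of $M$ at $\zeta$. It follows that $\xi$ lies in $\bigotimes_\zeta\mathsf T^{c'_\zeta}(M_\zeta)$, which equals $\bigotimes_\zeta\Sym^{c'_\zeta}(M_\zeta)$ because $c'_\zeta<q$. Identify $M$ with its dual by $\res(ab/\m H)$. Then $\xi$ is a polynomial function on $M$ with $\xi(ab)=\prod a(\zeta)^{c'_\zeta}\xi(b)$. So it is a multiple of $\xi_H(b)=\prod b(\zeta)^{c'_\zeta}$.

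Summation over $\F_q^N$ kills polynomials of degree less than $N(q-1)$, and it induces an isomorphism $\mathsf T^{N(q-1)}\to\F$. So $\gamma_H$ has leading form $\pm\langle\cdot,\xi_H\rangle$, in degree $d$. Subtracting from $\mu$ a linear combination of the $\gamma_H$ with $\deg H=n$ therefore increases $d$. Each $\gamma_H$ lies in the eigenspace, since the moments of $H^*\delta_b$ are the coefficients of the logarithmic derivatives of $\rho_H(1/t)-e(b)$. So we can repeat the process, which proves existence. The leading forms of the $\gamma_H$ of a given degree have distinct eigenvalues $P$, which proves uniqueness.
\end{proof}

We now allow wild ramification. Let $U^n=1+\s^n\prod_{\p\in S}\OO_\p$. Let $c$ be an $\F_p$-valued function on $A[1/\s]/A=\bigoplus_{\p\in S}K_\p/\OO_\p$ that is invariant under some $U^n$. The counting measure of a $U^n$-orbit has the form $D^*\delta_b$ with $b\in\s^{-n}A/A$, and each $D$ occurs finitely often. So the measure
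$$\langle c\rangle=\lim_{i\to\infty}\sum_{b\in\s^{-i}A/A}c(b)\delta_b$$
exists. It vanishes if $c$ is independent of one of the coordinates. Hence $\langle c\rangle=\langle c^\circ\rangle$, where $c^\circ=\prod_\p(1-\mathrm{ev}_\p)c$ and $\mathrm{ev}_\p$ sets the $\p$-coordinate equal to $0$. The function $c^\circ$ is supported on the set $X$ of points with no zero coordinate.

Let $\DD$ be the space of families $(c_a)$ of functions on $X$ invariant under a common $U^n$, indexed by the monic $a$ prime to $\s$. Put $\Sigma(c)=\sum_aa^*\langle c_a\rangle$. Its moments come from a $t$-adically convergent product of powers of polynomials $t^{|D|}(\rho_D(1/t)-e(b))$ with $b\in\s^{-n}A/A$. So $\Sigma$ is a $U$-equivariant map $\DD\to\NN$. It commutes with $\s^*$, which acts on $\DD$ by $c_a(b)\mapsto c_a(\s b)$.

\begin{prop}\label{prop:wild}
The map $\Sigma$ is injective. For each $\mu\in\NN$, there is an $i$ such that $(\s^i)^*\mu$ lies in its image.
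\end{prop}
\begin{proof}
Fix $\chi$, and let $D$ be a monic polynomial with all prime factors in $S$. Regard $\gamma_D$ as a function. Then $\gamma_D^\circ$ is supported on the points of order divisible by $\s D$, and it is non-zero on those of order $\s D$. The $U$-orbits in $X$ are classified by their orders. So every $\chi$-eigenfunction on $X$ is uniquely an infinite linear combination of the $\gamma_D^\circ$. By Theorem \ref{thm:tame}, $\Sigma$ is therefore bijective on $U^1$-invariants. A non-zero smooth $\F_p$-representation of the pro-$p$ group $U^1$ has non-zero invariants, so $\Sigma$ is injective.

Let $\DD_\infty\subseteq\NN_\infty$ be the direct limits under $\s^*$. A smooth cocycle $U^1\to\DD$ comes from some $U^1/U^n$. After applying $(\s^n)^*$, its values are supported on the points of order divisible by $\s^n$. The group $U^1/U^n$ acts freely on the $U^n$-orbits of such points, so the cocycle becomes a coboundary. Thus $H^1(U^1,\DD_\infty)=0$. It follows that $(\NN_\infty/\DD_\infty)^{U^1}=0$, and hence $\NN_\infty=\DD_\infty$.
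\end{proof}

\section{Siegel units and the universal distribution}\label{sec:siegel}
Let $\ell$ again be arbitrary. Let $\Sch$ be the group of locally constant compactly supported functions $\Af^2\to\Z$. It is spanned by the characteristic functions $\one_{v+\Lambda}$ of the closures of cosets of lattices. Let $\Sch^+$ be the subgroup of \emph{even} functions, that is, those fixed by the scalars $\F_q^\times$. Let $K_+^\times\subset K^\times$ be the free abelian group on the monic primes. We define the module of coinvariants
$$V=(\Sch\otimes\Q_\ell/\Z_\ell)_{K_+^\times},$$
and write $[\phi]$ for the class of $\phi$. This is a form of Kubert's universal distribution \cite{Kubert}. Let $V^\p$ be the same module formed without the prime $\p$.

Let $P_\p\subset\OO_\p^2$ be the set of primitive vectors. Let $\Sch^\flat_\p$ be spanned by $\one_{\OO_\p^2}$ and the functions on $P_\p$ that vanish at $(0,1)$. Let $\Sch^\flat\subset\Sch$ be the restricted tensor product of the $\Sch_\p^\flat$. Let $\KK_0,\KK_1\subset G_\p$ be the stabilizers of $\OO_\p^2$ and $\p\OO_\p\oplus\OO_\p$.

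\begin{lem}\label{lem:V}
\begin{enumerate}
\item We have $\Sch=\Z[K_+^\times]\otimes\Sch^\flat$. So each $v\in V$ has a unique representative $v^\flat\in\Sch^\flat\otimes\Q_\ell/\Z_\ell$.
\item If a subgroup $\KK\subseteq\GL_2(\OO_\p)$ fixes $v$, then $(\gamma-1)v^\flat=\one_{P_\p}\otimes\psi(\gamma)$ for a homomorphism $\psi:\KK\to V^\p$. This homomorphism kills every element that fixes a primitive vector.
\item We have $V^{\KK_0}=\one_{\OO_\p^2}\otimes V^\p$ and $V^{G_\p}=0$.
\item Every smooth cocycle $G_\p\to V$ is a coboundary on $\KK_0$, and also on $\KK_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Filter each local factor of $\Sch$ by the span of the functions $\one_{\p^i\OO_\p^2}$. The quotient is $\bigoplus_iC^\infty(\p^iP_\p,\Z)/\Z$. So each graded piece of $\Sch$ is a direct sum indexed by the fractional ideals, and $K_+^\times$ permutes the summands simply transitively. The summand of the unit ideal is the corresponding graded piece of $\Sch^\flat$.

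(2) Write $v^\flat=\one_{\OO_\p^2}\otimes v_0+\xi$ with $\xi:P_\p\to V^\p$. The subgroup $\one_{\OO_\p^2}\otimes V^\p$ of $V$ contains the classes of the constant functions on $P_\p$. This gives an exact sequence of $\GL_2(\OO_\p)$-modules
\begin{equation}\label{eq:local}
0\to V^\p\to V\to C^\infty(P_\p,V^\p)/V^\p\to0.
\end{equation}
Hence $(\gamma-1)\xi$ is a constant $\psi(\gamma)$, which vanishes if $\gamma$ has a fixed point.

(3) The first claim follows from (2) and (G1). Conjugating by $\diag(\p,1)\in\GL_2(K)$ gives $V^{\KK_1}=\one_{\p\OO_\p\oplus\OO_\p}\otimes V^\p$. This group injects into the quotient in \eqref{eq:local}, so it meets $V^{\KK_0}$ trivially.

(4) By conjugation it suffices to treat $\KK_0$. For $\ell\ne p$, the module $C^\infty(P_\p,V^\p)$ is coinduced from a pro-$p$ group, so $H^1(\KK_0,V)=0$ by \eqref{eq:local} and (G2).

Let $\ell=p$. Let $I$ be the module of $K_+^\times$-coinvariants of the functions that vanish where the $\p$-component is $0$. By the long exact homology sequence, $G_\p$ acts trivially on the kernel and cokernel of $I\to V$. Since $G_\p$ is perfect, the cocycle takes values in the image of $I$. The obstruction to lifting it to $I$ is a topological central extension of $G_\p$ by a discrete $p$-primary group. By Moore \cite{Moore}, the universal topological central extension of $G_\p$ has as kernel the group of roots of unity of $K_\p$. Its order is prime to $p$, so the cocycle lifts.

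The module $I$ is induced from a module $I_0$ of the Borel subgroup. The group $n(K_\p)$ acts trivially on $I_0$, and $I_0\cong C^\infty(\OO_\p^\times,V^\p)$ as a module for the diagonal subgroup $\OO_\p^\times$. By Shapiro's lemma, we may consider a smooth cocycle of the Borel subgroup with values in $I_0$. Its kernel on $n(K_\p)$ is open and stable under the torus, so it is all of $n(K_\p)$. Finally $H^1(\OO_\p^\times,I_0)=0$. So the cocycle is a coboundary on the Borel subgroup of $\KK_0$, as required.
\end{proof}

The \emph{Siegel units} are the values of the homomorphism $\mathbf g:\Sch\to\mathcal M\otimes\Q$ given by
$$\mathbf g(\one_\Lambda)^{q-1}=\Delta_\Lambda^{1/(q^2-1)},\qquad\mathbf g(\one_{v+\Lambda})^{q-1}=\Delta_\Lambda^{1/(q^2-1)}e_{\Lambda,v}\quad(v\notin\Lambda).$$
To see that it is well defined, let $\Lambda\subset\Lambda'$ have index $N$. The corresponding isogeny is $c\prod_{w\in\Lambda'/\Lambda}(X-e_{\Lambda,w})$, where $e_{\Lambda,0}=0$ and $c^{-1}=\pm\prod_{w\ne0}e_{\Lambda,w}$. Comparing leading coefficients gives $c\Delta_\Lambda^N=c^{q^2}\Delta_{\Lambda'}$. These formulas say that $\mathbf g$ is additive.

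The map $\mathbf g$ is equivariant modulo constants, and scalars change its values only by constants. More precisely, for $a\in K^\times$ and $v\notin\Lambda$,
\begin{equation}\label{eq:scale}
\mathbf g(\one_{a(v+\Lambda)})=\mathbf g(\one_{v+\Lambda}),\qquad\mathbf g(\one_\Lambda-\one_{a\Lambda})=a^{1/(q-1)}.
\end{equation}
For $\phi\in\Sch^+$, the element $\mathbf g(\phi)$ is, up to a constant, a product of integral powers of the $e_v$ and of $h^{1/(q^2-1)}$. The exponent of the last factor is $\int\phi$ times an even power of $q$. Applying this to $(\gamma-1)\one_{A^2}$ shows that $\SL_2(K)$ fixes the class $x_h=h\otimes\frac1{q^2-1}\in\WW$. Likewise $\GL_2(K)$ preserves the group $\langle x_h\rangle$. Put $\Wb=\WW/\langle x_h\rangle$. Then $\mathbf g$ induces an equivariant map
$$\theta:\Sch^+\otimes\Q_\ell/\Z_\ell\to\Wb.$$

\begin{lem}\label{lem:nofixed}
We have $\Wb^{G_\p}=0$. If $\ell\ne p$, then $\diag(1,\OO_\p^\times)$ acts trivially on $\Wb^{\KK_0}$ and on $\Wb^{\KK_1}$.
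\end{lem}
\begin{proof}
The groups $G_\p$ and $\KK_i$ have no non-trivial characters of order prime to $p$, so fixed elements lift to fixed elements $x\in\WW$.

If $G_\p$ fixes $x$, then $\mu_x$ is invariant under a dense group of translations. For $\ell=p$ this forces $\mu_x=0$, so $x=0$. For $\ell\neq p$ it gives $\mu_x=c(x)\,dy$, with $dy$ the Haar measure. Applying this also to the transform of $x$ by $z\mapsto-1/z$, we see that $c(x)|y|^{-2}$ is constant. So $(q^2-1)c(x)=0$. The value $c(x)$ is determined by the order at the cusp $\infty$, so it is Galois-invariant. By Proposition \ref{prop:inj}, $c$ is injective. Since $\ord_th=1$, we get $\WW^{G_\p}=\langle x_h\rangle$.

Let $\ell\ne p$, and let $\KK_0$ fix $x$. By Hilbert's Theorem 90 and (G2), $x$ is represented by a form of level $\n$ prime to $\p$. Up to a power of some $e_v$ of level $\n$, it gives a class in $H^1(Y(\n)_{K^\sep},\boldsymbol\mu_n)$. This group is unramified at $\p$ by (M4). The case of $\KK_1$ follows by conjugation.
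\end{proof}

An \emph{$S$-datum} is, for some $N$, a family $\nu=(\nu_a)$ of functions on $\s^{-N}A/A$, indexed by $a\in(A/\s^N)^\times$, such that $\sum_b\nu_a(b)=0$ and $\nu_{\epsilon a}=\epsilon_*\nu_a$ for $\epsilon\in\F_q^\times$. It defines an even function $\phi_\nu(a,b)=\nu_a(-b)$, supported where $a\in\hat A$ is prime to $\s$ and $b\in\s^{-N}\hat A$. For $\Z$-valued $\nu$, the product expansion of $e_{\Lambda,v}$ with $\Lambda=\s^NA\oplus A$ gives
$$\mathbf g(\phi_\nu)=\prod_a\prod_b\bigl(1-e(b)t(az)\bigr)^{\nu_a(b)}.$$
Here and below, $a$ runs over the monic polynomials prime to $\s$. The conjugate of this unit by $u\in U$ has measure $\sum_aa^*u_*\nu_a$.

For $\ell\ne p$, fix a non-trivial character $\eta_0:\F_q\to\overline\F_\ell^\times$, and put $\eta=\eta_0\circ\res$. An $\F_\ell$-valued measure on $\T$ is determined by its Fourier coefficients $\hat\mu(m)=\int\eta(my)\,d\mu$, $m\in A$. The measure above has mass $0$, and its coefficient at $m\neq0$ is
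\begin{equation}\label{eq:fourier}
\sum_{a\mid m}|a|\,\hat\nu_a(um/a).
\end{equation}

\begin{lem}\label{lem:graph}
For $\phi\in\Sch^+\otimes\Q_\ell/\Z_\ell$, we have $\theta(\phi)=0$ if and only if $[\phi]=0$.
\end{lem}
\begin{proof}
First let $\phi=\phi_\nu$. We claim that each condition forces $\nu=0$, and for this we may assume that $\ell\nu=0$. After rescaling the second coordinate by $\s^N$, the function $\phi_\nu$ lies in $\Sch^\flat\otimes\Q_\ell/\Z_\ell$. This settles the condition $[\phi_\nu]=0$.

If $\theta(\phi_\nu)=0$, then the class of the unit vanishes already in $\WW$, since its order at $\infty$ is $0$. For $\ell=p$, Proposition \ref{prop:wild} gives $\nu_a^\circ=0$, and $c\mapsto c^\circ$ is injective on finitely supported functions. For $\ell\neq p$, all the sums \eqref{eq:fourier} vanish. Induction on $\deg a$ gives $\hat\nu_a(um_0)=0$ for every $u\in U$ and every $m_0$ with prime factors in $S$. In both cases $\nu=0$.

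For general $\phi$, choose $S$ such that $\phi$ has the factor $\one_{\OO_\p^2}$ at each $\p\notin S$. The function $(\partial_y\phi)(a,b)$ vanishes where $a_\p=0$ for some $\p\in S$, and its integral over $b$ is zero. Cut it according to the valuations of $a$ at $S$, and move each piece by a scalar so that these valuations become $0$. Up to an operator $B_{\s^i}$, the result is some $\phi_\nu$. Thus $\theta(\phi)=0$ implies that $[\phi]$ is degenerate, and $[\phi]=0$ implies that $\theta(\phi)$ is degenerate. By Lemmas \ref{lem:deg}, \ref{lem:V}(3) and \ref{lem:nofixed}, neither $V$ nor $\Wb$ has a non-zero degenerate element.
\end{proof}

Let $\mathcal E\subseteq\Wb$ be the image of $\theta$.

\begin{prop}\label{prop:generic}
Every element of $(\Wb/\mathcal E)[\ell]$ is degenerate.
\end{prop}
\begin{proof}
The preimage of $\mathcal E$ in $\WW$ is divisible, so the element comes from some $x\in\WW[\ell]$. The operators $B_a$ preserve $\mathcal E$ and degeneracy, so we may assume that $x\in W(\n)$. Take $S$ as in \eqref{eq:hecke}. We may take $y_\p\in A[1/\p]$. We show that $\partial_yx$ has the same measures as the unit attached to an $\F_\ell$-valued $S$-datum. By Proposition \ref{prop:inj}, this suffices.

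Let $\ell\ne p$. Write $0\neq m=m_0m_1$, where $m_0$ is monic with prime factors in $S$ and $m_1$ is prime to $\s$. The recursion \eqref{eq:hecke} gives
$$\hat\mu_x(m)=\sum_{a\mid m_1}|a|\,\hat\mu_{[a,m_1/a]x}(m_0).$$
The operator $\partial_y$ multiplies the $m$-th coefficient by $\beta(m)=\prod_\p(\eta(-my_\p)-1)$, which vanishes when $m$ is divisible by a large power of some $\p\in S$. Hence
$$\hat\nu_a(m):=\beta(am)\,\hat\mu_{[a,m_1]x}(m_0),\qquad\hat\nu_a(0):=0,$$
depends only on $a$ and $m$ modulo some $\s^N$. By the second formula in \eqref{eq:hecke}, it defines an $\overline\F_\ell$-valued datum. The $m$-th coefficient of the measure of $[1,u]\partial_yx$ is $\beta(um)\hat\mu_{[1,u]x}(m)$, which equals \eqref{eq:fourier}. Applying an $\F_\ell$-linear projection $\overline\F_\ell\to\F_\ell$ to $\nu$ gives the required datum.

Let $\ell=p$. By Lemma \ref{lem:inN} and Proposition \ref{prop:wild}, after applying some $B_{\s^i}$ to $W(\n)$, each of its elements has a unique expansion $\mu_x=\sum_aa^*\langle c_{x,a}\rangle$. The relations \eqref{eq:hecke} still hold. Since $\q_*\q^*=|\q|=0$, the expansion of $\q_*\mu_x$ involves only indices prime to $\q$. Comparing the terms of index $a\q$ gives $c_{x,a\q}=c_{[\q,1]x,a}$. So $c_{x,a}=c_{[a,1]x,1}$, and this formula defines $c_{x,a}$ for all $a\in U$. By \eqref{eq:hecke}, $c_{x,\epsilon a}=\epsilon_*c_{x,a}$.

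The operator $\partial_y$ replaces $c_{x,a}$ by the function $\nu_a$ obtained by applying all the differences $c(b)\mapsto c(b+ay_\p)-c(b)$. If $c$ is $U^n$-invariant, the $\p$-th difference vanishes wherever the $\p$-coordinate of $b$ has large order. So the $\nu_a$ are supported on a fixed finite group, have sum zero, and form an $S$-datum.
\end{proof}

\begin{thm}\label{thm:embed}
There is a $\mathcal G$-equivariant injection $\iota:\Wb\to V$ with $\iota(\theta(\phi))=[\phi]$.
\end{thm}
\begin{proof}
Lemma \ref{lem:graph} defines $\iota$ on $\mathcal E$. Take a maximal injective equivariant extension, defined on $\WW_1$, and suppose that $\WW_1\ne\Wb$. Let $m$ be the least integer such that some element outside $\WW_1$ is multiplied into $\mathcal E$ by $\ell^m$. Applying Proposition \ref{prop:generic} to its multiple by $\ell^{m-1}$, we see that this element is degenerate modulo $\WW_1$. By Lemma \ref{lem:deg}, there is a prime $\p$ for which $\WW_2/\WW_1:=(\Wb/\WW_1)^{G_\p}$ is non-zero.

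Let $\tilde V=V+\WW_2$ be the push-out along $\WW_1$. We claim that $\tilde V=V\oplus\tilde V^{G_\p}$. Granting this, the projection to $V$ extends $\iota$ to $\WW_2$. The extension is injective because $\Wb^{G_\p}=0$, and this contradicts maximality.

Let $x\in\WW_2$. By Lemma \ref{lem:V}(4), there are $v_i\in V$ such that $\KK_i$ fixes $x_i=x-v_i$. Put $v=x_0-x_1\in V^{\KK_0\cap\KK_1}$. It suffices to show that $\KK_0\cap\KK_1$ fixes $v^\flat$. Indeed, this group has two orbits on $P_\p$, so then $v\in V^{\KK_0}+V^{\KK_1}$. We can then arrange that $x_0=x_1$, and $\KK_0$ and $\KK_1$ generate $G_\p$.

For $\ell=p$, Lemma \ref{lem:V}(2) applies at once, because unipotent elements generate a subgroup of $\KK_0\cap\KK_1$ of index prime to $p$. For $\ell\ne p$, it applies once we know that $\diag(1,\OO_\p^\times)$ fixes $v$, because the Iwahori subgroup of $\GL_2(\OO_\p)$ is generated by elements that fix a primitive vector.

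Choose a finite non-empty set $S'$ not containing $\p$ such that $v_0$ and $v_1$ lie in the submodule $V'\subset V$ formed with the primes of $S'\cup\{\p\}$. Let $E=\prod_{\q\in S'}(1-E_\q)$, where $E_\q$ is the average over a compact open subgroup of $n(K_\q)$. The functions in the image of $E$ vanish where $a_\q=0$ for some $\q\in S'$, and $E$ commutes with multiplication by functions of the first coordinate $a$. The group generated by $\F_q^\times$ and the primes in $S'$ acts freely and discretely on $\prod_{\q\in S'}K_\q^\times$. Hence the coinvariants of such functions under the primes in $S'$ form an induced $\F_q^\times$-module. By Lemma \ref{lem:V}(3), $E(V')^{\KK_i}$ is therefore induced. By Lemma \ref{lem:V}(1), $EV'$ is the cokernel of the injective endomorphism $\p-1$ of an induced module. So both are cohomologically trivial for $\F_q^\times$.

Since $\F_q^\times$ fixes $x$, the cocycle $(\epsilon-1)Ev_i=-(\epsilon-1)Ex_i$ takes values in $E(V')^{\KK_i}$. So there is a $w_i$ in this group such that $Ev_i-w_i$ is fixed by $\F_q^\times$. This element is then a norm, and so it lies in $\iota(\mathcal E)$. Thus $Ex_i+w_i$ lies in $\WW_2^{\KK_i}$. By Lemmas \ref{lem:nofixed} and \ref{lem:V}(3), each $\sigma\in\diag(1,\OO_\p^\times)$ fixes $Ex_i$. Hence $E(\sigma-1)v=0$ for every choice of $E$. So $(\sigma-1)v$ is a degenerate element of $V$, and it vanishes.
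\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
Let $\Gamma$ be $\Gamma_0(\n)$, $\Gamma_1(\n)$ or $\Gamma(\n)$, with affine curve $Y$ and Jacobian $J$. Let $L\subseteq F$, with $L=F$ in the last two cases. The cusp $\infty$ is $L$-rational and cuspidal classes are torsion. So $\Pic(Y_L)_\tors$ is the quotient of $J(L)_\tors$ by the classes of $L$-rational cuspidal divisors.

Let $\Pi\subseteq\Pic(Y_L)$ consist of the classes of the divisors that pull back to $\operatorname{div}(g)$ on $\Omega$, where $g$ is a form with coefficients in $L$ and $g|\gamma=\chi(\gamma)g$ for a character $\chi$ of $\Gamma$.

\begin{prop}\label{prop:Pi}
The group $\Pi$ is trivial for $\Gamma_1(\n)$ and $\Gamma(\n)$. For $\Gamma_0(\n)$ it is isomorphic to $\prod_{\p\mid\n}\boldsymbol\mu_{(q-1)N_\n(\p)}(L)/\F_q^\times$.
\end{prop}
\begin{proof}
In the first two cases, $\chi$ is a power of $\det$ by (G1). Multiplying $g$ by powers of $h$ and $e_{(0,1/\n)}$ turns it into a function on $Y$.

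Let $\Gamma=\Gamma_0(\n)$. By (G1), for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have $\chi(\gamma)=\det(\gamma)^m\prod_{\p\mid\n}\chi_\p(d)$, with characters $\chi_\p$ of $(A/\p)^\times$. The action of $\Gamma$ on forms for $\Gamma^1(\n)$ commutes with Galois, so the $\chi_\p$ take values in $L^\times$. A unit with leading coefficient $1$ has coefficients in $K_\cyc$, by (M2). So if $g$ is a unit, the $\chi_\p$ take values in $\F_q^\times$. Hence the family $(\chi_\p)$, taken modulo $\F_q^\times$-valued characters, defines a homomorphism on $\Pi$.

Let $k$ be the weight of $g$. The divisor of $g$ descends to $Y$ if and only if
\begin{equation}\label{eq:stab}
\chi(\gamma)(cz+d)^k=1\quad\text{whenever }\gamma z=z.
\end{equation}
The stabilizer of $z$ is $\F_q^\times$, except at the elliptic points. There $\gamma\mapsto cz+d$ identifies it with $\F_{q^2}^\times$, and $cz+d\mapsto d$ is an $\F_q$-embedding $\F_{q^2}\to A/\n$. Every such embedding occurs. So there are elliptic points exactly when every $\p\mid\n$ has even degree.

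In that case, changing the embedding at a single prime in \eqref{eq:stab} shows that each $\chi_\p$ is trivial on the $(q+1)$-th roots of unity. So in all cases the order of $\chi_\p$ divides $(q-1)N_\n(\p)$. Conversely, for any $L^\times$-valued characters with this property, \eqref{eq:stab} holds with $m=0$ and a suitable $k$. Hilbert's Theorem 90 then provides $g$. This determines the image.

For injectivity, suppose that all $\chi_\p$ take values in $\F_q^\times$. Let $w_\p=\prod_be_{(0,b/\p)}$, the product being over the monic $b$ with $\deg b<\deg\p$. This unit has character $d^{(|\p|-1)/(q-1)}\bmod\p$, and a constant multiple of it has coefficients in $K$. Multiplying $g$ by powers of $h$ and of the $w_\p$, we may assume that $\chi=1$. By \eqref{eq:stab}, $k$ is divisible by $q-1$, and by $q^2-1$ if there are elliptic points. The invariant units $\Delta$ and $w_\p^{q-1}$ have weights $q^2-1$ and $1-|\p|$, whose greatest common divisor is $q-1$ when $\deg\p$ is odd. So we may also assume that $k=0$, and then the class is trivial.
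\end{proof}

Now let $D$ be a divisor on $Y_L$ with $nD=\operatorname{div}(f)$, where $n$ is a power of $\ell$. Let $x=f\otimes\frac1n\in\WW$, let $\bar x$ be its image in $\Wb$, and put $\phi=\iota(\bar x)^\flat$. The class $x$ is fixed by the closed subgroup $\KK\subseteq\GL_2(\hat A)$ generated by $\Gamma$ and the matrices $\diag(1,\kappa(\sigma))$ with $\sigma\in\Gal(F/L)$.

\begin{lem}\label{lem:descent}
If $\bar x=\theta(\phi_1)$ for an even $\KK$-invariant function $\phi_1$, then the class of $D$ lies in $\Pi$. This holds in particular if $\phi$ is even and $\KK$-invariant.
\end{lem}
\begin{proof}
Lift $\phi_1$ to an even invariant function with values in $\Z[1/\ell]$, and absorb a multiple of $x_h$ into a power of $h$. After replacing $n$ by a higher power of $\ell$, and $f$ by the corresponding power, we get $x=u\otimes\frac1n$. Here $u$ is a unit fixed by $\Gamma$ and $\Gal(F/L)$ up to constants. So $f=cug^n$ with $c\in F^\times$ and $g\in\mathcal M$ of leading coefficient $1$. As $\mathcal M/F^\times$ is torsion-free, $g$ is also fixed up to constants. Hence it has coefficients in $L$ and transforms by a character. Its divisor is the pull-back of $D$. The last assertion follows from Theorem \ref{thm:embed}.
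\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:Pi}, the group $\Pi$ is finite of order prime to $p$. By Lemma \ref{lem:descent}, it suffices to show that $\phi$ is even and $\KK$-invariant. For part (1) we use this with $\ell=p$, and for part (2) with every $\ell$. At a prime $\q\nmid\n$, the function $\phi$ has the factor $\one_{\OO_\q^2}$, by Lemma \ref{lem:V}(3).

Suppose that $L$ is unramified at each $\p\mid\n$. Then $\KK$ contains the group of all matrices in $\GL_2(\OO_\p)$ that are upper triangular modulo $\n$. This group is generated by elements that fix a primitive vector, so it fixes $\phi$ by Lemma \ref{lem:V}(2). Hence $\phi$ is even and $\KK$-invariant.

Suppose that $\n=\p^r$. Then $\phi$ is given by a function $v_0\one_{\OO_\p^2}+\xi$ on $K_\p^2$, with $\xi:P_\p\to\Q_\ell/\Z_\ell$. For $\gamma\in\KK$, the difference $(\gamma-1)\xi$ is a constant $\psi(\gamma)$. It vanishes on the elements $\diag(1,*)$ and $\diag(*,1)$ of $\KK$. So $\phi$ is even and Galois-invariant, and $\bar x=\theta(\phi)$. It remains to show that $\psi(\gamma)=0$ for $\gamma\in\Gamma_0(\p^r)$.

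Let $\xi$ be defined modulo $\p^N$, and let $v$ run over the primitive vectors modulo $\p^N$ and $\F_q^\times$. Lift $\xi$ and $\psi(\gamma)$ to $\Z[1/\ell]$. Enlarging $n$, we can write
$$f=c\,g^nh^k\prod_ve_{v/\p^N}^{\,n\xi(v)}$$
with $c\in F^\times$, $g\in\mathcal M$ and $k\in\Z$. Since $f|\gamma=f$, the form $\bigl(\prod_ve_{v/\p^N}\bigr)^{n\psi(\gamma)}$ is an $n$-th power in $\mathcal M$, up to a root of unity. By \eqref{eq:scale}, the product $\prod_ve_{v/\p^N}$ is $\p^{1/(q-1)}$ times a power of $h$ and a root of unity. The field $F$ contains all roots of unity. Comparing leading coefficients gives
$$\p^{\psi(\gamma)/(q-1)}\in F.$$
Suppose that $\psi(\gamma)\notin\Z$. Then $F$ contains $\p^{1/(\ell(q-1))}$. For $\ell=p$ this element is inseparable over $K$. For $\ell\ne p$ it generates an extension of $K$ that is not Galois, since its constant field is $\F_q$. Both are impossible, so $\psi=0$.
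\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Here $L=F$ and $\Pi=0$. By (G1) and Lemma \ref{lem:V}(2), the closure of $\Gamma\cap\SL_2(A)$ fixes $\phi$. For $\Gamma_1(\n)$, the remaining generators $\diag(\epsilon,1)$ preserve $\Sch^\flat$, so they fix $\phi$ too. Hence $\phi_1=\sum_{\epsilon\in\F_q^\times}\phi(\epsilon\,\cdot)$ is even and $\KK$-invariant. The scalars $\F_q^\times$ fix $\bar x$, so $[\phi_1]=(q-1)\iota(\bar x)$, and therefore $(q-1)\bar x=\theta(\phi_1)$. By Lemma \ref{lem:descent}, the divisor $(q-1)D$ is principal. This proves the first two assertions.

For $\Gamma_1(\p^r)$, the class $x$ is fixed by $\diag(\epsilon,1)$ and by the scalars, hence by $\diag(1,\epsilon)$. As in the previous proof, $\phi$ itself is then even. So $D$ is principal.
\end{proof}

\begin{Ex}\label{ex}
Let $\n=\p\q$ with $\p\ne\q$, and let $L=K(\rho[\p])$. Let $\ell$ divide $|\p|-1$ but not $q^2-1$; for instance $q=2$, $\deg\p=3$ and $\ell=7$. We show that $\CC_L(\n)_\ell\neq\TT_L(\n)_\ell$, although $L$ has constant field $\F_q$.

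Choose a surjection $\psi:(A/\p)^\times\to\Z/\ell$. On non-zero vectors modulo $\p$, put $\xi(a,b)=\psi(a)$ if $a\ne0$, and $\xi(0,b)=-\psi(b)$. Let $u=\prod_ve_{v/\p}^{\xi(v)}$, with $v$ taken modulo $\F_q^\times$, and let $f=u(z)/u(\q z)$. An element of $\Gamma_0(\n)$ changes $\xi$ by a constant. So, up to an $\ell$-th power, it multiplies $f$ by a power of $(h(z)/h(\q z))^{(|\p|^2-1)/(q^2-1)}$, which is again an $\ell$-th power. As $\boldsymbol\mu_\ell(L)=1$, Hilbert's Theorem 90 shows that $f$ agrees, up to an $\ell$-th power, with a function on $Y_0(\n)_L$. The divisor of this function has the form $\ell D$, since $\ell\nmid q+1$.

If $D$ were principal, then $x=f\otimes\frac1\ell$ would be the class of a unit on $Y_0(\n)$. It would then be Galois-invariant, because the cusps of $X_0(\p\q)$ are $K$-rational. But $\iota((\sigma-1)\bar x)$ is $\pm\psi(\kappa(\sigma))/\ell$ times the class of
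$$\one_{\p\OO_\p\times\OO_\p^\times}\otimes\one_{\OO_\q^\times\times\OO_\q}.$$
The two factors are non-constant on $P_\p$ and $P_\q$. By \eqref{eq:local}, this element is non-zero whenever $\psi(\kappa(\sigma))\ne0$.
\end{Ex}

\begin{thebibliography}{99}
\bibitem{AT} G. Anderson and D. Thakur, Tensor powers of the Carlitz module and zeta values, \emph{Ann. of Math.} 132 (1990).
\bibitem{AP} B. Angl\`es and F. Pellarin, Universal Gauss--Thakur sums and $L$-series, \emph{Invent. Math.} 200 (2015).
\bibitem{AHP} C. Armana, S.-Y. K. Ho and M. Papikian, Ogg's conjectures over function fields, arXiv:2410.05502.
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, \emph{J. Amer. Math. Soc.} 38 (2025).
\bibitem{Drinfeld} V. Drinfeld, Elliptic modules, \emph{Mat. Sb.} 94 (1974).
\bibitem{GekBook} E.-U. Gekeler, \emph{Drinfeld modular curves}, Lecture Notes in Math. 1231, Springer, 1986.
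\bibitem{GekCoef} E.-U. Gekeler, On the coefficients of Drinfeld modular forms, \emph{Invent. Math.} 93 (1988).
\bibitem{GekFin} E.-U. Gekeler, A note on the finiteness of certain cuspidal divisor class groups, \emph{Israel J. Math.} 118 (2000).
\bibitem{Hayes} D. Hayes, Explicit class field theory for rational function fields, \emph{Trans. Amer. Math. Soc.} 189 (1974).
\bibitem{Ho} S.-Y. K. Ho, The rational torsion subgroup of $J_0(\p^r)$, arXiv:2404.00738.
\bibitem{Kubert} D. Kubert, The universal ordinary distribution, \emph{Bull. Soc. Math. France} 107 (1979).
\bibitem{Lupoian} E. Lupoian, Torsion subgroups of Jacobians of intermediate modular curves, arXiv:2612.18787.
\bibitem{Mazur} B. Mazur, Modular curves and the Eisenstein ideal, \emph{Publ. Math. IH\'ES} 47 (1977).
\bibitem{Moore} C. Moore, Group extensions of $p$-adic and adelic linear groups, \emph{Publ. Math. IH\'ES} 35 (1968).
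\bibitem{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, Rational torsion of modular Jacobians, arXiv:2612.16634.
\bibitem{OY} Y. Ozeki and M. Yoshida, Local decomposition of torsion on abelian varieties and its global applications, arXiv:2611.38445.
\bibitem{Pal} A. P\'al, On the torsion of the Mordell--Weil group of the Jacobian of Drinfeld modular curves, \emph{Doc. Math.} 10 (2005).
\bibitem{PW16} M. Papikian and F.-T. Wei, On the Eisenstein ideal over function fields, arXiv:1410.8277.
\bibitem{PW17} M. Papikian and F.-T. Wei, The rational torsion subgroups of Drinfeld modular Jacobians and Eisenstein pseudo-harmonic cochains, arXiv:1512.00586.
\bibitem{vdP} M. van der Put, Les fonctions th\^eta d'une courbe de Mumford, \emph{Groupe d'\'etude d'analyse ultram\'etrique} 9 (1981/82).
\bibitem{Vatsal} V. Vatsal, Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves, \emph{J. Inst. Math. Jussieu} 4 (2005).
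\bibitem{Yoo} H. Yoo, The rational torsion subgroup of $J_0(N)$, arXiv:2106.01020.
\end{thebibliography}

\end{document}
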